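\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\one}{\mathbf{1}}

\title{The Goursat PDE for the Signature Kernel\\ is a product of two ODEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The signature kernel compares two data streams through the inner product of their signatures. Salvi, Cass, Foster, Lyons and Yang proved that it solves a Goursat PDE when the paths are continuously differentiable, and a rough integral equation when they are geometric rough paths. We give shorter proofs of both theorems, in which every estimate concerns a single path. For the PDE we differentiate a Hilbert space valued series term by term; no double integral is formed. For the rough equation we telescope Chen's identity. This replaces the approximation by paths of bounded variation, the continuity theorems of rough path theory and the theory of two-parameter rough integration used in earlier treatments. The argument applies to paths in any Hilbert space, does not need the rough paths to be geometric, and shows that the order of integration is immaterial.
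\end{abstract}

\section{Introduction}

Observations that arrive in time order, such as prices, sensor readings or clinical records, are naturally modelled as paths. To learn from them with a kernel method one needs a way of comparing two paths that is both expressive and cheap to evaluate. The \emph{signature kernel} is a standard choice. It is built from the following two objects.

\begin{definition}
Let $V$ be a real Hilbert space, for instance $\mathbb{R}^d$ with any inner product. Let $V^{\otimes n}$ be its $n$-th Hilbert tensor power, so that $V^{\otimes 0}=\mathbb{R}$ and
\[
\ip{a_1\otimes\dots\otimes a_n}{b_1\otimes\dots\otimes b_n}=\ip{a_1}{b_1}\cdots\ip{a_n}{b_n}.
\]
We write $H$ for the orthogonal direct sum of these spaces. Its elements are the sequences $A=(A_0,A_1,\dots)$ with $A_n\in V^{\otimes n}$ and $\sum_n\norm{A_n}^2<\infty$, and $\ip{A}{B}=\sum_n\ip{A_n}{B_n}$. We put $\one=(1,0,0,\dots)$ and, for $a\in V^{\otimes n}$, $A\otimes a=\sum_m A_m\otimes a$.
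\end{definition}

\begin{definition}\label{def:sig}
Let $I=[u,u']$ and $x\in C^1(I,V)$. The \emph{signature} of $x$ over $[u,s]$ is $S(x)_s=(x^0_s,x^1_s,\dots)$, where the iterated integrals $x^n_s\in V^{\otimes n}$ are given by
\[
x^0_s=1,\qquad x^{n+1}_s=\int_u^s x^n_r\otimes\dot x_r\,dr .
\]
\end{definition}

Kir\'aly and Oberhauser \cite{KO} introduced the inner product of truncated signatures as a kernel and evaluated it by a recursion over the levels. Salvi, Cass, Foster, Lyons and Yang \cite{SCFLY} showed that the untruncated kernel solves a Goursat PDE \cite[Theorem 2.5]{SCFLY}, and extended this to an integral equation for geometric rough paths \cite[Theorem 4.11]{SCFLY}.

The proofs of the PDE known to us pass through a Volterra equation in two variables, which is then differentiated twice. In \cite{SCFLY} that equation comes from the controlled differential equation for the signature. Cass, Lyons and Xu \cite[Section 2]{CLX} derive it in coordinates. It is also the limit of the recursion in \cite{KO}, as explained in \cite[Section 2.2]{SCFLY}. The rough equation is deduced in \cite{SCFLY} from the bounded variation case by density, using the continuity of the signature and of rough integration. Cass and Pei \cite{CP} later placed it in a general theory of two-parameter rough integrals, which rests on a maximal inequality of Young--Towghi type. Cass, Crisan, Iannucci and Turner \cite{CCIT} developed that theory further and obtained well-posedness and stability.

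Our aim is to prove both theorems of \cite{SCFLY} without any two-parameter analysis. The kernel is the inner product of a function of one time variable with a function of the other. We therefore take the limits in $H$, for each path separately, and form the inner product afterwards. Section~\ref{sec:smooth} does this for $C^1$ paths and is entirely self-contained. Section~\ref{sec:rough} does it for rough paths and quotes only the theorem that defines their signatures. Appendix~\ref{app} translates our rough integrals into the one-form notation of \cite{SCFLY}.

\begin{remark}
The ingredients are known. For $n=1$, identity \eqref{eq:product} is the coproduct property of \cite{SCFLY}; it is also the basic relation for creation operators on the full Fock space. That the signature solves $dS=S\otimes dX$ is classical \cite{Lyons,LCL}, and testing such an equation by a one-step expansion is the point of view of Davie \cite{Davie}. The Riemann sums we use are those of Gubinelli's integral \cite{Gub}. One-step estimates for the signature in a Banach space of tensor series, and adjoints of tensor multiplication, appear in the work of Lemercier, Lyons and Salvi \cite{LLS}; see also \cite{FH}. Our contribution is to show that these elementary facts suffice for both theorems.
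\end{remark}

\section{The Signature Kernel PDE is a product of two ODEs}\label{sec:smooth}

We need one algebraic identity. For $A,B\in H$ and $a,b\in V^{\otimes n}$,
\begin{equation}\label{eq:product}
\ip{A\otimes a}{B\otimes b}=\sum_m\ip{A_m\otimes a}{B_m\otimes b}=\ip{A}{B}\ip{a}{b}.
\end{equation}
The first equality holds because distinct levels are orthogonal, and the second by the definition of the inner product on tensors. In particular $\norm{A\otimes a}=\norm{A}\,\norm{a}$.

\begin{lemma}\label{lem:ode}
If $x\in C^1(I,V)$, then $S(x)\in C^1(I,H)$ and $\frac{d}{ds}S(x)_s=S(x)_s\otimes\dot x_s$.
\end{lemma}

\begin{proof}
Let $L=\max_I\norm{\dot x}$. Induction in Definition~\ref{def:sig} gives $\norm{x^n_s}\le L^n(s-u)^n/n!$. Hence the series $\sum_n x^n_s$ and its termwise derivative $\sum_n x^n_s\otimes\dot x_s$ both converge uniformly in $H$, so the second is the derivative of the first.
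\end{proof}

\subsection{The Goursat problem}

The next statement is the main theorem of \cite{SCFLY}.

\begin{theorem}\label{thm:pde}
Let $I=[u,u']$, $J=[v,v']$, $x\in C^1(I,V)$ and $y\in C^1(J,V)$. The signature kernel $k(s,t)=\ip{S(x)_s}{S(y)_t}$ satisfies
\begin{equation}\label{eq:pde}
\frac{\partial^2k}{\partial s\,\partial t}=\ip{\dot x_s}{\dot y_t}\,k\quad\text{on }I\times J,
\qquad k(u,\cdot)=k(\cdot,v)=1 .
\end{equation}
\end{theorem}

\begin{proof}
Each argument of the inner product depends on only one of the variables. So by Lemma~\ref{lem:ode} and \eqref{eq:product}, differentiating in either order,
\[
\frac{\partial^2k}{\partial s\,\partial t}(s,t)=\ip{S(x)_s\otimes\dot x_s}{S(y)_t\otimes\dot y_t}=\ip{\dot x_s}{\dot y_t}\,k(s,t).
\]
The boundary values follow from $S(x)_u=S(y)_v=\one$, since every signature has zeroth level $1$.
\end{proof}

\begin{remark}
The earlier proofs of Theorem~\ref{thm:pde} are already short, and they too rest on \eqref{eq:product} and on factorial decay. Three of their steps have disappeared: deriving the two-variable integral equation, exchanging its double integral with an infinite sum or an inner product, and differentiating the result. Nor is any theorem on controlled differential equations invoked. The only estimate left is the one that shows that $k$ is defined.
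\end{remark}

\subsection{Paths in a dual pair of Banach spaces}

To accommodate static kernels, \cite[Section 2.2]{SCFLY} lets $x$ take values in a Banach space $E$ and $y$ in its dual $E^*$. The same proof applies. Replace $H$ by the $\ell^1$-sum of the projective tensor powers of $E$ for $x$, and of $E^*$ for $y$. The duality extends level by level to a bounded bilinear pairing of these two spaces. This pairing satisfies \eqref{eq:product}, and $\norm{A\otimes a}\le\norm{A}\,\norm{a}$ holds in each space. Nothing else was used, so \eqref{eq:pde} holds with $\ip{\dot x_s}{\dot y_t}$ read as the duality pairing.

\section{The rough integral equation is a product of two telescoping sums}\label{sec:rough}

For a rough path the derivative in Lemma~\ref{lem:ode} no longer exists. Its place is taken by a Riemann sum which telescopes up to a small error.

\subsection{The signature of a rough path}

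A \emph{control} on $I=[u,u']$ is a continuous function $\omega(r,r')\ge0$ of $r\le r'$ in $I$ which vanishes for $r=r'$ and satisfies $\omega(r,r')+\omega(r',r'')\le\omega(r,r'')$.

\begin{definition}
Let $p\ge1$ and $N=\lfloor p\rfloor$. A \emph{$p$-rough path} $X$ on $I$ consists of continuous maps $X^n_{r,r'}\in V^{\otimes n}$, $0\le n\le N$, such that $X^0=1$, $\norm{X^n_{r,r'}}\le\omega(r,r')^{n/p}$ for some control $\omega$ and $1\le n\le N$, and \emph{Chen's identity} holds:
\begin{equation}\label{eq:chen}
X^n_{r,r''}=\sum_{j=0}^n X^j_{r,r'}\otimes X^{n-j}_{r',r''},\qquad r\le r'\le r''.
\end{equation}
\end{definition}

The geometric $p$-rough paths of \cite{SCFLY} are a special case. There, as here, the signature is defined by the following theorem.

\begin{theorem}[{\cite[Theorem 2.2.1]{Lyons}, \cite[Theorem 3.7]{LCL}}]\label{thm:ext}
A $p$-rough path has a unique continuous extension $(X^n)_{n\ge0}$ such that \eqref{eq:chen} holds for all $n$ and, after $\omega$ is multiplied by a suitable constant,
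\begin{equation}\label{eq:decay}
\norm{X^n_{r,r'}}\le\frac{\omega(r,r')^{n/p}}{\Gamma(1+n/p)}\qquad\text{for all }n\ge1 .
\end{equation}
\end{theorem}

The signature is $S(X)_r=(X^n_{u,r})_{n\ge0}$. Put $\theta=(N+1)/p>1$. Summing \eqref{eq:decay} and using $\omega(r,r')\le\omega(u,u')$, we find a constant $c$ such that, for all $r\le r'$ in $I$,
\begin{equation}\label{eq:bounds}
\norm{S(X)_r}\le c,\qquad \sum_{n>N}\norm{X^n_{r,r'}}\le c\,\omega(r,r')^{\theta}.
\end{equation}

\subsection{Integrating the signature against its own path}

For a partition $\mathcal{D}=\{u=r_0<\dots<r_m=s\}$ of $[u,s]$, define
\[
R_{\mathcal{D}}(X)=\sum_{i=0}^{m-1}\sum_{n=1}^{N}S(X)_{r_i}\otimes X^n_{r_i,r_{i+1}}\in H .
\]

\begin{definition}\label{def:int}
For a bounded linear map $\ell$ from $H$ to a Banach space, we set
\[
\int_u^s\ell\big(S(X)_r\otimes dX_r\big)=\lim_{|\mathcal{D}|\to0}\ell\big(R_{\mathcal{D}}(X)\big).
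\]
\end{definition}

This is the usual rough integral, given by compensated Riemann sums whose coefficients are read off from Chen's identity. For $p<2$ it is the Riemann--Stieltjes integral. It depends only on the integrand $(B,b)\mapsto\ell(B\otimes b)$, where $B\in H$ and $b\in V$, because $R_{\mathcal{D}}(X)$ lies in the closed span of the products $B\otimes b$. The next lemma shows that the limit exists and computes it.

\begin{lemma}\label{lem:tel}
As $|\mathcal{D}|\to0$, $R_{\mathcal{D}}(X)\to S(X)_s-\one$ in $H$. Hence
\begin{equation}\label{eq:int}
\int_u^s\ell\big(S(X)_r\otimes dX_r\big)=\ell\big(S(X)_s-\one\big).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:chen}, $S(X)_{r_{i+1}}-S(X)_{r_i}=\sum_{n\ge1}S(X)_{r_i}\otimes X^n_{r_i,r_{i+1}}$, and this series converges absolutely in $H$ by \eqref{eq:bounds}. Sum over $i$. The left side telescopes to $S(X)_s-\one$, and the terms with $n\le N$ on the right add up to $R_{\mathcal{D}}(X)$. By \eqref{eq:bounds}, the remaining terms have total norm at most
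\[
c^2\sum_i\omega(r_i,r_{i+1})^\theta\le c^2\,\omega(u,s)\max_i\omega(r_i,r_{i+1})^{\theta-1}.
\]
This tends to zero, since $\omega$ is uniformly continuous and vanishes on the diagonal.
\end{proof}

\subsection{The integral equation}

Let $X$ be a $p$-rough path on $I=[u,u']$ and $Y$ a $q$-rough path on $J=[v,v']$, with $p,q\ge1$. Their signature kernel is $k(s,t)=\ip{S(X)_s}{S(Y)_t}$. Following \cite[Section 4.3]{SCFLY}, the expression $\iint k\,\ip{dX}{dY}$ is interpreted by integrating first along $X$ and then along $Y$.

\begin{definition}\label{def:double}
For $s\in I$, $t\in J$ and $A\in H$, let
\[
F_s(A)=\int_u^s\ip{A}{S(X)_r}\,dX_r\in V,
\qquad
\mathcal{I}(s,t)=\int_v^t\big\langle F_s\big(S(Y)_w\big),dY_w\big\rangle\in\mathbb{R}.
\]
\end{definition}

\begin{theorem}\label{thm:rough}
Both integrals in Definition~\ref{def:double} exist in the sense of Definition~\ref{def:int}, and
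\[
k(s,t)=1+\mathcal{I}(s,t)\qquad\text{for all }(s,t)\in I\times J .
\]
\end{theorem}

\begin{proof}
Put $C=S(X)_s-\one$. For $A\in H$, let $\ell_A:H\to V$ be the adjoint of the bounded map $a\mapsto A\otimes a$. By \eqref{eq:product}, $\ell_A(B\otimes b)=\ip{A}{B}\,b$, which is the integrand of $F_s(A)$. So \eqref{eq:int} gives $F_s(A)=\ell_A(C)$, that is,
\[
\ip{F_s(A)}{a}=\ip{C}{A\otimes a}\qquad\text{for all }a\in V.
\]
The outer integrand therefore corresponds to $\ell=\ip{C}{\cdot\,}$, and \eqref{eq:int} applied to $Y$ gives
\[
\mathcal{I}(s,t)=\ip{S(X)_s-\one}{S(Y)_t-\one}=k(s,t)-1 .\qedhere
\]
\end{proof}

Restricting $X$ and $Y$ to arbitrary intervals $[s_1,s_2]$ and $[t_1,t_2]$ gives the second main theorem of \cite{SCFLY}, Theorem~4.11 there. We have not used that the rough paths are geometric or that $V$ is finite dimensional. The Fubini property of this double integral, which is an instance of the general theorem of \cite{CP}, is now immediate.

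\begin{corollary}\label{cor:fubini}
Integrating first along $Y$ and then along $X$ also gives $\mathcal{I}(s,t)$. Moreover, if $\mathcal{D}=\{r_i\}$ and $\mathcal{D}'=\{w_j\}$ are partitions of $[u,s]$ and $[v,t]$ whose meshes tend to zero, then
\begin{equation}\label{eq:joint}
\sum_{i,j}\sum_{n=1}^{\lfloor p\rfloor}\sum_{n'=1}^{\lfloor q\rfloor}
\big\langle S(X)_{r_i}\otimes X^n_{r_i,r_{i+1}},\,S(Y)_{w_j}\otimes Y^{n'}_{w_j,w_{j+1}}\big\rangle
\longrightarrow k(s,t)-1 .
\end{equation}
\end{corollary}

\begin{proof}
The first claim is Theorem~\ref{thm:rough} with $X$ and $Y$ exchanged. The sum in \eqref{eq:joint} equals $\ip{R_{\mathcal{D}}(X)}{R_{\mathcal{D}'}(Y)}$, so the second follows from Lemma~\ref{lem:tel}.
\end{proof}

\begin{remark}
If $p,q<2$, then by \eqref{eq:product} the summand in \eqref{eq:joint} is $k(r_i,w_j)\ip{X^1_{r_i,r_{i+1}}}{Y^1_{w_j,w_{j+1}}}$. We thus obtain the Riemann--Stieltjes equation $k=1+\iint k\,\ip{dX}{dY}$, in particular for paths of bounded variation. In \cite{SCFLY} that case is the starting point of the rough proof; here it is a consequence.
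\end{remark}

\section{Conclusion}

Both main theorems of \cite{SCFLY} follow by solving $dS=S\otimes dX$ in $H$ for one path at a time and then applying \eqref{eq:product}. For $C^1$ paths this removes the two-variable integral equation from an argument that was already short. For rough paths the saving is larger: a single telescoping sum replaces the bounded variation case, the density argument, and the continuity theorems for the signature and for rough integration. The method relies on the kernel being an inner product. It does not address uniqueness or stability for the rough equation, which are not part of the theorems of \cite{SCFLY} and for which we refer to \cite{CCIT}.

\appendix

\section{The one-form notation}\label{app}

In \cite[Section 4.3]{SCFLY} the two integrals of Definition~\ref{def:double} are written as first levels of integrals of linear one-forms on $W=V\oplus H$. The one-forms send a point $(b,B)$ and a direction $(b',B')$ to $\ip{A}{B}\,b'$ and to $\ip{F_s(B)}{b'}$ respectively. By the proof of Theorem~\ref{thm:rough}, both have the form
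\begin{equation}\label{eq:oneform}
\alpha(b,B)(b',B')=\ell(B\otimes b')
\end{equation}
with $\ell$ bounded and linear on $H$. We check that this notation describes the same integrals as ours.

A one-form on $W$ is integrated along a \emph{lift} of $X$, meaning a $p$-rough path $Z$ over $W$ whose first level consists of the increments of $r\mapsto(X^1_{u,r},S(X)_r)$. The statement in \cite{SCFLY} presupposes a lift and leaves it implicit. There are two standard ways to specify one:
\begin{enumerate}
\item[(a)] $Z$ is a limit in $p$-variation of the iterated integrals of $(x,S(x))$, for a sequence of bounded variation paths $x$. This is the reading required by the density argument of \cite{SCFLY}.
\item[(b)] $Z$ solves $dS=S\otimes dX$ in the sense of \cite[Chapter 5]{LCL}. That is, $Z$ projects onto $X$ and $Z=\int h(Z)\,dZ$, where $h(b,B)(b',B')=(b',B\otimes b')$.
\end{enumerate}

\begin{lemma}
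For a lift of either kind and $\alpha$ as in \eqref{eq:oneform}, the first level of $\int_u^s\alpha(Z)\,dZ$ equals the integral of Definition~\ref{def:int}.
\end{lemma}

\begin{proof}
By definition \cite[Chapter 4]{LCL}, this first level is the limit of the sums, over the intervals $[r,r']$ of a partition, of $\sum_{j=0}^{N-1}\alpha^{(j)}(Z_r)Z^{j+1}_{r,r'}$, where $\alpha^{(j)}$ is the $j$-th derivative of $\alpha$. If $p<2$, these are exactly the sums in Definition~\ref{def:int}.

Let $p\ge2$. As $\alpha$ is linear, only $j=0,1$ contribute, and the summand is $\ell(G_{r,r'})$ with
\[
G_{r,r'}=S(X)_r\otimes X^1_{r,r'}+Q_{r,r'} .
\]
Here $Q_{r,r'}\in H$ is the image of $Z^2_{r,r'}$ under the map $(b,B)\otimes(b',B')\mapsto B\otimes b'$, which is bounded by \eqref{eq:product}. In view of \eqref{eq:int}, it suffices to show that the sums of the $G_{r,r'}$ tend to $S(X)_s-\one$.

In case (b), this is the $H$-component of the first level of the equation $Z=\int h(Z)\,dZ$. In case (a), a bounded variation path has $Q_{r,r'}=\int_r^{r'}(S(x)_w-S(x)_r)\otimes dx_w$, and hence $G_{r,r'}=S(x)_{r'}-S(x)_r$. This relation involves only the first two levels of the lift, so it passes to the limit $Z$, and the sums telescope.
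\end{proof}

\end{document}
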